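\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\orb}[1]{\overline{G\cdot #1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title{Orbit Degrees and Chow Quotients of Dynamical Systems on Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
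We extend Gotou's formula for the degrees of conjugation orbit cycles from self-maps of the projective line to self-maps of the projective plane. The generic degree is an explicit polynomial in the degree of the map. We determine exactly which maps, degenerate or not, have smaller orbit degree, and we compute the correction terms at ordinary flags from orders of contact with lines. In every dimension, we characterize the drop of the degree by the dimension of the set of rescaled limits. As consequences, iteration preserves the generic orbit class and induces rational maps of Chow quotients on $\PP^2$, whereas it never preserves this class on $\PP^N$ for $N\geq21$.
\end{abstract}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic zero and integers $N\geq1$, $d\geq2$. Put $V=k^{N+1}$ and $W=\operatorname{Sym}^dV^*\otimes V$. The endomorphisms of $\PP^N$ of degree $d$ form an open subset $\End_d$ of $\PP W$, and $G=\operatorname{PGL}(V)$ acts on $\PP W$ by conjugation. The \emph{orbit cycle} $\orb F$ of $F\in\PP W$ is its orbit closure multiplied by the order of the stabilizer. We set it equal to zero if the stabilizer is infinite. The \emph{Chow quotient} $Y_{N,d}$ is the closure of the set of generic orbit cycles in the Chow variety (\cite{Ka}). We write $\Delta_{N,d}$ for their degree.

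For $N=1$, Gotou \cite[Theorem 1.1]{Go} proved that every $F$ with finite stabilizer satisfies
\begin{equation}\label{eq:gotou}
\deg\orb F=d^3-d-\sum_{P\in\PP^1}c_P(c_P-1)(3d+1-2c_P),
\end{equation}
where $c_P$ is the depth of the hole at $P$, increased by one if the main component fixes $P$. It follows that iteration induces rational maps $Y_{1,d}\dashrightarrow Y_{1,d^n}$. For maps without holes, \eqref{eq:gotou} is due to Deopurkar \cite{De}, who computes orbit classes in representations of $\GL_2$ and mentions the question for self-maps of projective space. For $\GL_3$, the closest work is the computation of orbit degrees of plane curves by Aluffi and Faber (\cite{AF1}, \cite{AF2}). Degenerations inside orbit closures of plane foliations are studied in \cite{BM}.

We treat $N\geq2$. On the plane, flags $z=(p\in L)$ take over the role of the points $P$. Let $\ell$ be an equation of the line $L$, let $\Fix F$ be the scheme $p\wedge F(p)=0$, and put
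\[
m_z=\ord_p(\ell\circ F|_L),\qquad
\varepsilon_z=\begin{cases}1&(p\in\Fix F),\\0&(\text{otherwise}),\end{cases}
\qquad c_z=m_z+\varepsilon_z .
\]
Thus $m_z=\infty$ means that $L$ is invariant. A \emph{nilpotent hole} is a point where $F$ vanishes and its $3\times3$ Jacobian matrix is nilpotent. In Definition~\ref{def:ordinary} we define \emph{ordinary} flags and their multiplicities $e_z$. For example, a flag with $3\leq m_z<\infty$ is ordinary with $e_z=1$ if the scheme $\{m\geq2\}$ is a smooth curve at $z$ and $p$ is either not fixed or a simple fixed point.

\begin{theorem}[Propositions~\ref{prop:formula} and~\ref{prop:drop}]\label{thm:plane}
Let $N=2$. Then
\begin{align*}
\Delta_{2,d}={}&d^8+16d^7+112d^6+448d^5-7140d^4\\
&+20528d^3-16847d^2-4810d+4560 .
\end{align*}
\begin{enumerate}
\item Every $F\in\PP W$ satisfies $\deg\orb F\leq\Delta_{2,d}$. Equality holds if and only if $F$ has no nilpotent hole and $c_z\leq3$ for all flags $z$.
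\item If $F$ has no nilpotent hole and all flags with $c_z\geq4$ are ordinary, then
\[
\deg\orb F=\Delta_{2,d}-\sum_{c_z\geq4}e_z(m_z-2)\bigl((m_z-3)\alpha_d(m_z)+\varepsilon_z\beta_d(m_z)\bigr),
\]
where
\begin{align*}
\alpha_d(m)&=28(m+10)d^2-8(3m^2+22m+85)d+6m^3+33m^2+97m+265,\\
\beta_d(m)&=28(m+6)d^2-8(3m^2+13m+27)d+6m^3+18m^2+22m+30.
\end{align*}
\end{enumerate}
\end{theorem}

In particular, the degree is no longer constant on $\End_d$. The necessity in part 1 comes from a criterion valid in all dimensions. The \emph{rescaling locus} $\RR(F)\subset\PP W$ is the set of all limits
\[
\lim_{t\to0}\gamma_t^{-1}\circ F_t\circ\gamma_t,
\]
where $F_t\in\PP W(k[[t]])$ specializes to $F$ and $\gamma_t\in G(k((t)))\setminus G(k[[t]])$.

\begin{theorem}[Section~\ref{sec:chow}]\label{thm:criterion}
For all $N$, $d$ and $F\in\PP W$, we have $\deg\orb F\leq\Delta_{N,d}$. Equality holds if and only if $\dim\RR(F)<\dim G$. The rational map $\PP W\dashrightarrow Y_{N,d}$ is regular at $F$ if and only if $\dim\RR(F)\leq\dim G$.
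\end{theorem}

On the line, compatibility with iteration follows at once from the constancy of the degree. In higher dimensions it depends on the geometry of iterates, and the answer changes with $N$.

\begin{theorem}[Corollary~\ref{cor:iter}, Proposition~\ref{prop:high}]\label{thm:iter}
Let $d,n\geq2$.
\begin{enumerate}
\item If $N=2$, a general $f\in\End_d$ satisfies $\deg\orb{f^n}=\Delta_{2,d^n}$, and $\orb f\mapsto\orb{f^n}$ defines a rational map $Y_{2,d}\dashrightarrow Y_{2,d^n}$.
\item If $N\geq21$, every $f\in\End_d$ satisfies $\deg\orb{f^n}<\Delta_{N,d^n}$. If $N\geq30$, the rational map $\End_{d^n}\dashrightarrow Y_{N,d^n}$ is moreover indeterminate at every $f^n$.
\end{enumerate}
\end{theorem}

We leave iteration for $3\leq N\leq20$ open. For non-ordinary flags, nilpotent holes, or $N\geq3$, our method expresses the degree through a resolution of singularities (Remark~\ref{rem:general}), but we do not obtain a closed formula.

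Section~\ref{sec:prelim} fixes conventions and recalls Aluffi's formula for Segre classes. Section~\ref{sec:chow} studies the rescaling locus. Section~\ref{sec:degree} computes orbit degrees, and Section~\ref{sec:iter} treats iteration. Section~\ref{sec:examples} recovers \eqref{eq:gotou} and gives examples on the plane.

\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
We write $F^\gamma=\gamma^{-1}\circ F\circ\gamma$. The standard basis of $V$ is $e_0,\ldots,e_N$, with coordinates $X_0,\ldots,X_N$, so the monomials $X^ae_i$ with $|a|=d$ form a basis of $W$. Endomorphisms of degree at least two have finite stabilizers (\cite{Le}), so $\Delta_{N,d}>0$.

We use the following standard fact repeatedly. If $Z$ is a subvariety of codimension $r$ in a smooth variety, then every component of its preimage under a morphism of varieties has codimension at most $r$.

\subsection{Segre Classes of Monomial Ideals}
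Let $I$ be a nonzero ideal sheaf on a smooth variety, and let $\pi$ be its blowup, with exceptional divisor $E$. For a class $\theta$ of the form $1+(\text{divisor class})$, put
\[ \kappa(I)=\pi_*\frac1{\theta+E}. \]
Divisors $D_1,\ldots,D_r$ have \emph{regular crossings} if, at each point, the equations of those passing through it form a regular sequence. Suppose that $I$ is generated by monomials in such divisors. Its \emph{Newton region} is the complement of its Newton polyhedron in $\mathbb R_{\geq0}^r$. Triangulate this region, allowing vertices at infinity in the coordinate directions. Aluffi's theorem \cite[Theorem 1.1 and \S2.2]{Al}, made homogeneous in $\theta$, states that
\begin{equation}\label{eq:aluffi}
\kappa(I)=\frac1\theta-\sum_\sigma\frac{\Vol(\sigma)\prod_{j\notin\infty(\sigma)}D_j}{\prod_{v}(\theta+v\cdot D)}.
\end{equation}
Here $v$ runs over the finite vertices of the simplex $\sigma$, the set $\infty(\sigma)$ consists of its infinite directions, and $\Vol(\sigma)$ is the normalized volume of its projection along them. The formula also holds equivariantly, by applying it to finite approximations of the Borel construction.

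We need a local version.

\begin{lemma}\label{lem:local}
Let a torus act on a smooth variety of dimension $r$, and let $I\subset I'$ be invariant ideals which agree outside finitely many fixed points. Suppose that near each such point $z$ both ideals are monomial in a system of parameters consisting of eigenfunctions, with equivariant divisor classes $D_1,\ldots,D_r$ and colength $e_z$. Then
\[
\kappa(I')-\kappa(I)=\sum_ze_z[z]\sum_\sigma\frac{\Vol(\sigma)}{\prod_v(\theta+v\cdot D)},
\]
where $\sigma$ runs over a triangulation of the bounded region between the two Newton polyhedra at $z$.
\end{lemma}
\begin{proof}
On the blowup of $II'$, the difference is $(E-E')/((\theta+E)(\theta+E'))$. Its pushforward is thus a sum of classes defined on the points $z$, and these classes commute with flat pullback. The parameters at $z$ give a flat map to $\af^r$ of local degree $e_z$. It therefore suffices to treat $\af^r$ with the action of $\mathbb G_m^r$. There, pushforward from the origin is multiplication by $D_1\cdots D_r$, which is injective, and \eqref{eq:aluffi} gives the result.
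\end{proof}

\section{Chow Quotient and Rescaling Loci}\label{sec:chow}
\subsection{Limits of Orbit Cycles}
We detect the components of a limit cycle by perturbing and conjugating. This is the principle of \cite{Hu}, also used in \cite{Go}; see \cite{LPT} for degenerations of orbits of plane curves. We do not assume that these components have dense orbits.

Put $g=\dim G$ and choose a projective compactification $\overline G$ of $G$. Let $\Gamma\subset\overline G\times\PP W\times\PP W$ be the closure of $\{(\gamma,F,F^\gamma)\}\simeq G\times\PP W$, and let $\partial\Gamma$ be the complement of this open set. Every point of $\partial\Gamma$ is the limit of an arc in any prescribed dense open subset of $\Gamma$. Hence $\RR(F)$ is the fiber over $F$ of the image of $\partial\Gamma$ in $\PP W\times\PP W$. In particular, $\RR(F)$ is closed, and its dimension is upper semicontinuous in $F$. It is $G$-invariant and depends only on the conjugacy class of $F$.

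\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $U\subset\PP W$ be a dense open set on which the orbit cycles form an algebraic family. Take an arc $F_t$ through $F$ with generic point in $U$. The flat limit of the closures of $G\times\{F_t\}$ in $\Gamma$ consists of the closure $G_F$ of $G\times\{F\}$, with multiplicity one, and of components in $\partial\Gamma$. Specialization commutes with proper pushforward, so
\begin{equation}\label{eq:limit}
\lim_{t\to0}\orb{F_t}=\orb F+R,\qquad R\geq0,\quad\operatorname{supp}R\subset\RR(F).
\end{equation}
This proves the inequality, and equality when $\dim\RR(F)<g$.

Suppose that $\dim\RR(F)\geq g$. To prove strict inequality, we may assume that $F$ has finite stabilizer. Let $\Gamma\xrightarrow{\sigma}\Gamma'\to\PP W\times\PP W$ be the Stein factorization. The points of $G\times\{F\}$ are isolated in their fibers, and the fibers of $\sigma$ are connected. Hence $\sigma(G\times\{F\})$ is disjoint from $\sigma(\partial\Gamma)$, and $\sigma(G_F)\cap\sigma(\partial\Gamma)$ has dimension less than $g$. So some point $w\in\partial\Gamma$ over $F$ has $\sigma(w)\notin\sigma(G_F)$.

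Choose an arc $(\gamma_t,F_t)$ with generic point in $G\times U$ and limit $w$. The image in $\Gamma'$ of the corresponding flat limit is the special fiber of an irreducible family of relative dimension $g$. It has pure dimension $g$ and contains $\sigma(w)$, so it has a component other than $\sigma(G_F)$. This component is finite over $\PP W$, and therefore $R\neq0$.

Finally, the supports of the limits \eqref{eq:limit} together cover $\RR(F)$. If the map to $Y_{N,d}$ is regular at $F$, there is only one limit, so $\dim\RR(F)\leq g$. Conversely, this inequality leaves finitely many possibilities for $R$. The graph closure then has a finite fiber over the smooth point $F$, and Zariski's main theorem gives regularity.
\end{proof}

\subsection{A Lower Bound for Rescaling Loci}
Let $w=(w_0,\ldots,w_N)$ be a nonconstant integer vector and let $e\in\mathbb Z$. Give $X^ae_i$ the weight $a\cdot w-w_i+e$, and decompose $W=W_-\oplus W_0\oplus W_+$ by the sign of the weight. Let $\Lambda\subset\GL(V)$ be the group preserving the grading of $V$ by $w$, and put $r=\#\{(i,j)\mid w_i<w_j\}$. We call the subspaces $\langle e_i\mid w_i\geq j\rangle$ the \emph{weight filtration}.

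\begin{lemma}\label{lem:weights}
Let $0\neq F=F_0+F_+\in W_0\oplus W_+$.
\begin{enumerate}
\item Every nonzero element of $F_0+W_-$ defines a point of $\RR(F)$.
\item Suppose that a general $H_0\in W_0$ has a one-dimensional stabilizer in $\Lambda$, and that the weight filtration can be recovered from each element of $H_0+W_-$ by a rule commuting with conjugation. Then
\[ \dim\RR(F)\geq g+\dim W_--r-1. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Given vectors $H_j$ of weights $j<0$, put $F_t=F+\sum t^{-j}H_j$ and $\gamma_t=\operatorname{diag}(t^{w_i})$. Then $t^eF_t^{\gamma_t}\to F_0+\sum H_j$, which proves part 1.

For part 2, semicontinuity allows us to assume that $F_0$ is general. The set $F_0^\Lambda+W_-$ has dimension $\dim\Lambda-1+\dim W_-$. Its conjugates belonging to distinct filtrations are disjoint, and the filtrations form a variety of dimension $r$. Since $\dim\Lambda+2r=g+1$, the union of the conjugates has dimension at least $g-r+\dim W_-$ in $W$.
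\end{proof}

\section{Degrees of Orbits}\label{sec:degree}
\subsection{Localization to the Flag Variety}
As in \cite{AF1} and \cite{De}, we resolve the orbit map on a compactification of $G$. As in \cite{De}, we evaluate the resulting integral by localization.

Let $\Fl=G/B$ be the variety of flags $V_0\subset\cdots\subset V_N=V$, where $B$ is upper triangular, and put $h_i=-c_1(V_i/V_{i-1})$. Let $T\subset\operatorname{SL}(V)$ be the diagonal torus, with characters $y_0,\ldots,y_N$. Thus $\sum h_i=\sum y_i=0$. Put
\[
\xi_i=h_i+y_i,\qquad S_i=\xi_{i-1}-\xi_i,\qquad\theta=1-d\xi_0+\xi_N .
\]
For a rational function $\varphi(y)$, let $\oint\varphi$ be the homogeneous part of degree zero in the expansion at $y=0$ of
\[
\prod_{i<j}(y_i-y_j)^{-1}\sum_{w\in\mathfrak S_{N+1}}\operatorname{sgn}(w)\,\varphi(wy).
\]

Let $\tau(t)=\operatorname{diag}(\tau_0,\ldots,\tau_N)$ with $\tau_i=t_1\cdots t_i$. Let $\mathcal N=G\times_B\af^N$ be the split vector bundle on $\Fl$ with fiber coordinates $t_i$, whose zero divisors have equivariant classes $S_i$. Define an ideal on $\mathcal N$, at the point $[\gamma,t]$, by
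\begin{equation}\label{eq:ideal}
I_F=\bigl((F^\gamma)_{a,i}\,\tau^a\tau_N/\tau_i\bigr)_{a,i},
\end{equation}
where $(F^\gamma)_{a,i}$ is the coefficient of $X^ae_i$.

\begin{proposition}\label{prop:loc}
For all $N$ and $F$, we have
\[ \deg\orb F=\oint\int_{\Fl}\frac{\kappa(I_F)}{S_1\cdots S_N}. \]
\end{proposition}
\begin{proof}
Take for $\overline G$ the wonderful compactification (\cite[\S6.1]{BK}). Let $H$ and $H'$ be the hyperplane classes of the morphisms extending $\gamma\mapsto[\gamma]$ and $\gamma\mapsto[\gamma^{-1}]$. The map $\gamma\mapsto F^\gamma$ is given by sections of $dH+H'$. If $E$ is the exceptional divisor of their base ideal, then $\deg\orb F=\int(dH+H'-E)^g$.

The base ideal is invariant under right multiplication. The right action of $T$ has $(N+1)!$ fixed components. They are copies of $\Fl$ in the closed orbit, permuted by $\mathfrak S_{N+1}$. By the local structure of $\overline G$, one of them has the open neighborhood $\{\gamma\,\tau(t)\,u\}$, where $\gamma\in G$, $t\in\af^N$, and $u$ is upper unitriangular. This neighborhood is a principal bundle over $\mathcal N$ under the unitriangular group. The base ideal on it is the pullback of \eqref{eq:ideal}, because $\tau_N\tau^{-1}$ is the normalized inverse of $\tau$.

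On this fixed component, $dH+H'$ restricts to $1-\theta$, and the normal bundle has Euler class $S_1\cdots S_N\prod_{i<j}(y_i-y_j)$. Now apply the localization formula \cite{EG} on $\overline G$ to the pushforward of $(1-dH-H'+E)^{-1}$.
\end{proof}

\begin{remark}\label{rem:general}
The ideal $I_F$ is a finite sum of ideals of $\oo_{\Fl}$ multiplied by monomials in $t$. It becomes monomial over a log resolution of these ideals. By birational invariance of Segre classes, Proposition~\ref{prop:loc} and \eqref{eq:aluffi} then give the degree of any orbit cycle as a finite sum.
\end{remark}

\subsection{Contact Schemes on the Plane}
For the rest of this section, let $N=2$ and $(t_1,t_2)=(s,t)$. Let $a_j$ and $u$ be the coefficients of $X_0^{d-j}X_1^je_2$ and $X_0^de_1$ in $F^\gamma$. They are sections of line bundles on the affine bundle $\operatorname{SL}(V)/T$ over $\Fl$, which has the same Chow ring. Their classes are $\mu_j(h)$ and $\mu_u(h)$, where
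\[
\mu_j(h)=(d+1-j)h_0+(j+1)h_1,\qquad\mu_u(h)=dh_0-h_1 .
\]
We also put $\mu_v(h)=(d-1)h_0$. On $\Fl$ we have $h_0^3=h_1^3=0$ and $h_0^2h_1=-h_0h_1^2=1$.

The equations $a_0=\cdots=a_{j-1}=0$ define a subscheme $C_j\subset\Fl$ with support $\{m_z\geq j\}$. The section $a_j$ descends to $C_j$, and $u$ descends to $C_1$. The scheme $a_0=u=0$ is the preimage of $\Fix F$.

\begin{definition}\label{def:ordinary}
A flag $z$ with $3\leq m=m_z<\infty$ is \emph{ordinary} if $\oo_{C_2,z}$ is one-dimensional and has a parameter $\varpi$ such that
\begin{enumerate}
\item $C_j$ is cut out in $C_2$ by $\varpi^{m+1-j}$ for $3\leq j\leq m$, and
\item if $\varepsilon_z=1$, the preimage of $\Fix F$ in $C_2$ is cut out by $\varpi$.
\end{enumerate}
Its \emph{multiplicity} $e_z$ is the length of $\oo_{C_2,z}/(\varpi)$.
\end{definition}

An isolated point of $C_3$ with $c_z=3$ is always ordinary, with $\varpi=a_2$.

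\begin{lemma}
Suppose that $3\leq m_z<\infty$, that $C_2$ is a smooth curve at $z$, and that $p$ is either outside $\Fix F$ or an isolated reduced point of it. Then $z$ is ordinary and $e_z=1$.
\end{lemma}
\begin{proof}
Use coordinates $(x,b_0,b_1)$ centered at $z$, describing the line $y=b_0+b_1x$ and its point with abscissa $x$. Then $a_j=\partial_x^ja_0/j!$. Since $\partial_xa_0$ and $\partial_xa_1$ vanish at $z$, smoothness means that $\partial(a_0,a_1)/\partial(b_0,b_1)$ is invertible. For $b=0$ we have $a_0,a_1=O(x^{m-1})$, so $b=O(x^{m-1})$ along $C_2$. Hence $a_j$ has order $m-j$ on $C_2$ for $2\leq j\leq m$, and we can take $\varpi=x$.
\end{proof}

\begin{lemma}\label{lem:finite}
If every flag with $c_z\geq4$ is ordinary, then $C_3$, $\Fix F$ and $Z:=C_2\cap\{u=0\}$ are finite, and $\dim C_2\leq1$.
\end{lemma}
\begin{proof}
An ordinary flag lies on no curve contained in $C_3$ or in $Z$. If $d=2$, then $m_z\geq3$ implies $m_z=\infty$, so $C_3$ is empty. If $d\geq3$, both $u$ and $a_3$ would be nowhere zero on a curve in $C_3$. This is impossible, as $\mu_u$ and $\mu_3$ span $\operatorname{Pic}(\Fl)_{\mathbb Q}$.

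A curve in $Z$ cannot meet $C_3$. Suppose that $\Fix F$ contains an irreducible curve $C$. For each line $L$, the equation of $C$ restricted to $L$ divides $\ell\circ F|_L$. So the conormal curve of $C$ lies in $Z$. If $C$ is a line, is singular, or has a flex, the conormal curve meets $C_3$. If $C$ is a smooth conic, it does so as well, because $\mu_2$ has degree $2(d-1)$ on it. Thus $\Fix F$ is finite. A curve in $Z$ would now be a pencil of lines through a point, but $\mu_2$ has degree $3$ on such a pencil. Hence $Z$ is finite.

Consequently $u$ would be nowhere zero on a surface in $C_2$. The class of a surface is $ah_0-bh_2$ with $a,b\geq0$ not both zero. Its product with $-h_2\mu_u$ is $da+(d+1)b>0$, a contradiction.
\end{proof}

\subsection{Computation of the Degree}
\begin{proposition}\label{prop:formula}
The formulas for $\Delta_{2,d}$ and $\deg\orb F$ in Theorem~\ref{thm:plane} hold.
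\end{proposition}
\begin{proof}
Let $F$ satisfy the assumptions of Theorem~\ref{thm:plane}(2). The only generators in \eqref{eq:ideal} not divisible by $st$ are $a_js^j$ and $ut$. The monomial $st$ itself occurs with the coefficients of $X_0^{d-1}X_ie_i$, for $i=0,1,2$. If these three coefficients vanish together with $a_0,a_1,u$, then $p$ is a nilpotent hole. Hence $st\in I_F$, and
\[
I_F=(a_0,a_1s,\ldots,a_ds^d,ut,st)\ \subset\ I':=(a_0,a_1s,s^2,ut,st).
\]
Since $m_z<\infty$ everywhere, the two ideals agree except at the points of $C_3$ on the zero section.

Put $\eta_i=1-\mu_i(y)$ and $[i_1\cdots i_6]=\oint(\eta_{i_1}\cdots\eta_{i_6})^{-1}$. Explicitly, this is the coefficient of $y_0^2y_1$ minus that of $y_0y_1^2$ in $(\eta_{i_1}\cdots\eta_{i_6})^{-1}$. Expansion gives
\begin{align*}
[00001u]&=140d^2+56d-22,&[00012u]&=196d^2-152d-26,\\
[00122u]&=252d^2-456d+78,&[0012uv]&=168d^2-216d+30,\\
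[0001uv]&=112d^2-8d-14,&[000uuv]&=28d^2+16d+1,\\
[0123mu]&=\alpha_d(m),&[012muv]&=\beta_d(m).
\end{align*}
With $\nu=d^2+d+1$ and $\rho=3(d-2)(2d+1)$, we have on $\Fl$
\[
\mu_0^3=3d(d+1),\quad\mu_0^2\mu_1=4d^2+d-2,\quad\mu_0\mu_1\mu_2=\rho,\quad\mu_0\mu_u=\nu h_0^2 .
\]

\emph{Step 1: the term $1/\theta$.} Its contribution to Proposition~\ref{prop:loc} is $\int(dH+H')^8$. Inversion of $3\times3$ matrices is given by the quadrics through the Segre fourfold of degree six. So the numbers $H^{8-i}H'^i$ are $1,2,4,8,16-6$ for $i\leq4$, and the others follow by symmetry. The contribution is
\begin{equation}\label{eq:top}
d^8+16d^7+112d^6+448d^5+700d^4+448d^3+112d^2+16d+1 .
\end{equation}

\emph{Step 2: the ideal $I'$.} By Lemma~\ref{lem:finite}, the divisors $a_0,a_1,u,s,t$ have regular crossings near $\{a_0=0\}$, which contains the zero scheme of $I'$. Thus \eqref{eq:aluffi} applies.

Normalize the normal $w$ of a facet not containing the origin by $w(I')=1$. Then $w(a_0)=1$, $w(a_1)=\max(0,1-w(s))$ and $w(u)=\max(0,1-w(t))$. The pair $(w(s),w(t))$ is one of $(1,1)$, $(\frac12,1)$, $(\frac12,\frac12)$, $(1,0)$. Coning these four facets from the origin, and dividing the last one in two, triangulates the Newton region. The table lists the vertices other than the origin.
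\[
\begin{array}{l|c|c|l}
\text{finite vertices}&\infty(\sigma)&\Vol&\text{contribution}\\\hline
a_0,a_1s,ut&a_1,u&1&3d(d+1)[00001u]\\
a_0,a_1s,s^2,ut&u&2&2(4d^2+d-2)[00012u]+2\rho[00122u]\\
a_0,a_1s,s^2,ut,st&\emptyset&2&4\nu[0012uv]\\
a_0,a_1s,ut,st&a_1&1&\nu[0001uv]\\
a_0,ut,st&a_1,t&1&\nu[000uuv]
\end{array}
\]
Indeed, the vertices $a_0,a_1s,ut$ give the denominators $\eta_0,\eta_1,\eta_u$. The origin, $s^2$ and $st$ give $\eta_i-\mu_i(h)$ for $i=0,2,v$, respectively. The first four rows follow by expanding in $h$. In the last row a factor $1/S_2$ remains, and integration over $\Fl$ gives
\[
\frac{\nu}{\eta_0\eta_u\eta_v}\left(\frac1{(\eta_u-\eta_0)\eta_0^2}-\frac2{(\eta_u-\eta_0)^2\eta_0}\right).
\]
The transposition of $y_1$ and $y_2$ exchanges $\eta_0$ and $\eta_u$ and fixes $\eta_v$. The expression in parentheses has the same antisymmetric part as $\eta_0^{-2}\eta_u^{-1}$, which gives the last entry.

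\emph{Step 3: the points of $C_3$.} Every $z\in C_3$ is ordinary. Put $m=m_z$ and $q=m-2$. Near $z$ we have
\[ I_F=(a_0,\ a_1s,\ s^2(\varpi,s)^q,\ ut,\ st), \]
where $u$ is a unit if $\varepsilon_z=0$, and we take $\varpi=u$ otherwise. We apply Lemma~\ref{lem:local} to the parameters $a_0,a_1,\varpi,s,t$.

A nonnegative weight with $w(s^2)<w(I_F)$ is positive on all five parameters. Hence the region between the two Newton polyhedra is the pyramid with apex $s^2$ over the unique compact facet for $I_F$. It consists of the simplex $(s^2,a_0,a_1s,\varpi^qs^2,s^m,ut)$ of volume $q^2$ and, if $\varepsilon_z=1$, the simplex $(s^2,a_0,a_1s,s^m,ut,st)$ of volume $q$. The contribution of $z$ is therefore $e_z(q^2[0122mu]+\varepsilon_zq[012muv])$. Since $q\eta_3-\eta_m=(q-1)\eta_2$, this equals
\[
e_zq\,\alpha_d(2)+e_zq\bigl((q-1)\alpha_d(m)+\varepsilon_z\beta_d(m)\bigr).
\]
The sum of the numbers $e_zq$ is the length $\rho$ of $C_3$. The five rows of the table and $\rho\,\alpha_d(2)$ add up to
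\[ 7840d^4-20080d^3+16959d^2+4826d-4559 . \]
Subtracting this and the remaining local terms from \eqref{eq:top} gives the asserted expression for $\deg\orb F$.

Finally, a general $F$ has no nilpotent hole and no flag with $c_z\geq4$. For $d\geq3$, each of these imposes at least four linear conditions at a given flag. For $d=2$, a flag with $c_z\geq4$ gives an invariant line, which imposes three conditions for a given line. This identifies the polynomial with $\Delta_{2,d}$.
\end{proof}

\subsection{Maps of Smaller Orbit Degree}
\begin{proposition}\label{prop:drop}
If $F$ has a nilpotent hole or a flag with $c_z\geq4$, then $\deg\orb F<\Delta_{2,d}$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to show $\dim\RR(F)\geq8$. In each case below, a conjugate of $F$ lies in $W_0\oplus W_+$, and we use Lemma~\ref{lem:weights}.

For a nilpotent hole, take $w=(0,4,6)$ and $e=-1$. Then $W_0=0$, and $W_-$ consists of the maps $X_0^{d-1}A$ with $A$ linear and lower triangular. Every matrix is triangularizable, so the conjugates of $\PP W_-$ sweep out a set of dimension at least eight.

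Now let $c_z\geq4$. For $d=3$, a flag with $m_z\geq4$ gives an invariant line, and this line contains a point of $\Fix F$. So the following three cases suffice. In each of them, $\dim W_-=r+1$.
\begin{enumerate}
\item Let $d\geq4$ and $m_z\geq4$. Take $w=(0,1,5)$ and $e=1$. The space $W_0$ is spanned by $X_0^de_1$ and $X_0^{d-4}X_1^4e_2$. An element $H\in H_0+W_-$ is constant exactly in the direction $e_2$, and $H$ modulo $e_2$ determines the line $X_0=0$.
\item Let $d\geq3$, $m_z\geq3$ and $\varepsilon_z=1$. Take $w=(0,1,3)$ and $e=0$. An element of $H_0+W_-$ defines a map $(x,y)\mapsto(\lambda x+a,\lambda'y+P(x))$ with $\lambda\lambda'\neq0$ and $\deg P=3$. Its only contracted curve is $X_0=0$, with image $e_2$.
\item Let $d=2$ and let $L$ be invariant. Take $w=(0,0,1)$ and $e=0$. Here $H_0=(P,Q,X_2l)$, where $P,Q,l$ are forms in $X_0,X_1$ and $[P:Q]$ is a quadratic endomorphism of $\PP^1$. The point $e_2$ is the only zero of an element of $H_0+W_-$.
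\end{enumerate}
In the first two cases, $\Lambda$ is a three-dimensional torus acting on $W_0$ through two independent characters. In the third, $[P:Q]$ has finite stabilizer. So the stabilizer of $H_0$ in $\Lambda$ is always one-dimensional, and Lemma~\ref{lem:weights}(2) applies.
\end{proof}

\section{Iteration on Chow Quotients}\label{sec:iter}
\subsection{Well-Definedness on the Plane}
\begin{proposition}\label{prop:iterplane}
Let $N=2$ and $d,n\geq2$. For a general $f\in\End_d$, the iterate $f^n$ has $c_z\leq3$ for all flags $z$.
\end{proposition}
\begin{proof}
Suppose that a component $Z$ of the closed set
\[ \{(f,z)\mid c_z(f^n)\geq4\}\subset\End_d\times\Fl \]
dominates $\End_d$. Then $Z$ is $G$-invariant, has codimension at most three, and maps onto $\End_d$. We examine it near the power map $f_0=(\phi_0(x),\phi_0(y))$, where $\phi_0(X)=X^d$. Put $D=d^n$. From now on, $m_z$ and $a_j$ refer to $f^n$. When $m_z\geq3$, let $\operatorname{rk}(f,z)$ be the rank of the differential of $(a_0,a_1,a_2)$ with respect to $f$.

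\emph{Step 1: two kinds of flags of rank three.} Let $f=(\phi(x),\psi(y))$ be a product of polynomials and let $L=\{y=y_0\}$. The variation $(0,q(x,y))$ of $f$ changes $\ell\circ f^n|_L$ by
\begin{equation}\label{eq:var}
\sum_{j=0}^{n-1}(\psi^{n-1-j})'(\psi^{j+1}(y_0))\;q(\phi^j(x),\psi^j(y_0)).
\end{equation}
We claim that $\operatorname{rk}(f_0,z)=3$ if $L$ is horizontal and
\begin{equation}\label{eq:good}
p=(x_0,0),\ x_0\neq0,\qquad\text{or}\qquad p=(0,y_0),\ y_0^{D-1}=1 .
\end{equation}
In the first case, \eqref{eq:var} equals $q(x^{D/d},0)$, and we take $q=1,x,x^2$. In the second, $q=y^d,x,x^2$ give functions of orders $0,1,2$ at $x=0$.

\emph{Step 2: periodic flags.} Suppose that $f^n(p)=p$ throughout $Z$. By a theorem of Fakhruddin \cite[\S3]{Fa}, the monodromy of the generic endomorphism is transitive on its points of each exact period. Hence, for some $l\mid n$, the image of $Z$ in $\End_d\times\PP^2$ contains all simple periodic points of exact period $l$. In particular, it contains $(f_0,(\zeta,0))$, where $\zeta$ is a primitive $(d^l-1)$-th root of unity.

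The multipliers of $f_0^n$ at this point are $D$ and $0$, so $L$ is horizontal or vertical. After exchanging the coordinates if necessary, the flag is as in \eqref{eq:good}. The variations $(0,q)$ do not move the first coordinate of $f^n(p)$, whereas $(x^d,0)$ or $(1,0)$ does. Thus the equations $m_z\geq3$, $f^n(p)=p$ have rank four there, a contradiction. It follows that $m_z\geq4$ throughout $Z$.

\emph{Step 3: reduction to products.} At a general point of $Z$, the projection to $\End_d$ is submersive. So the effect of any variation of $f$ on $(a_0,a_1,a_2)$ is cancelled by a variation of the flag. Moving $p$ along $L$ has no effect, since $m_z\geq4$. By semicontinuity,
\begin{equation}\label{eq:rank}
\operatorname{rk}(f,z)\leq2\quad\text{at every point of }Z .
\end{equation}

Choose $(f_0,z)\in Z$. If $L$ contains no coordinate vertex, then $\ell\circ f_0^n|_L$ is a combination, with nonzero coefficients, of the $D$-th powers of three pairwise independent linear forms. A Vandermonde determinant shows that it has no triple zero. So $L$ contains a vertex, and either $p$ is a vertex or $L$ is invariant under $f_0^n$. By \eqref{eq:rank}, the flags \eqref{eq:good} are excluded. After permuting the homogeneous coordinates, $L$ passes through the origin and $p=(x_0,y_0)$ satisfies $x_0=y_0=0$ or $x_0y_0\neq0$.

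Let $P$ be the variety of pairs $(\phi,x)$ of a polynomial of degree $d$ and a point of $\af^1$. A point of $P\times P\times\PP^1$ determines a product map, a point $p$, and the slope of a line through $p$. Let $Z'$ be a component of the preimage of $Z$ passing through $(f_0,z)$. It has codimension at most three and is invariant under affine changes of each coordinate.

\emph{Step 4: the slope is not identically $0$ or $\infty$ on $Z'$.} Put
\[
J(\phi,x)=(J_0,J_1,J_2)=\bigl(\phi^n(x)-x,\ (\phi^n)'(x),\ (\phi^n)''(x)\bigr).
\]
Let $A,A'\subset P$ be the closures of the two projections of $Z'$. By rescaling a coordinate, the slice $Z_1'\subset A\times A'$ of slope one is irreducible, has codimension at most three in $P\times P$, and dominates both factors. On it, $J(\phi,x)=J(\psi,y)$.

The differential of $J$ with respect to $\phi$ generically has rank three, as we see by specializing $\phi$ to the identity. So $A,A'\neq P$ by \eqref{eq:rank}. One of them, say $A$, is therefore a divisor, and $Z_1'$ has codimension at most one in $A\times A'$. Since $J$ is constant on the fibers of $Z_1'\to A'$, we get $\dim J(A)\leq1$. Moreover, $J(A)$ is invariant under $\mathbb G_m$ acting with weights $(1,0,-1)$, and $(\phi_0,x_0)\in A$.

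Suppose that $x_0=0$. Then $J(A)$ contains the origin, so it lies in a coordinate axis. If $J_0=0$ on $A$, then $A=\{\phi(x)=x\}$, because $\{J_0=0\}$ is smooth at $(\phi_0,0)$. With $\lambda=\phi'(x)$, we have on this divisor
\[ (J_1,J_2)=\bigl(\lambda^n,\ \phi''(x)\lambda^{n-1}(1+\cdots+\lambda^{n-1})\bigr), \]
which has two-dimensional image. Hence $J_1=J_2=0$ on $A$. The divisor $\{J_1=0\}$ is finite over the space of polynomials of degree $d$, so $(\phi^n)'$ has a multiple root for every $\phi$. The Chebyshev polynomial contradicts this.

Suppose that $x_0\neq0$. Then $J_1J_2\neq0$ at $(\phi_0,x_0)$, so $J(A)$ lies in the closure of one orbit. Hence $J_1\neq0$ and $J_0J_2$ are constant on $A$. The divisor $A$ contains a closed curve in the plane $\{(X^d+c,x)\}$. Take a non-Archimedean absolute value on its function field, trivial on $k$, with $\max(|c|,|x|)>1$, and write $z_i=\phi^i(x)$.

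Since $J_1=d^n\prod_{i<n}z_i^{d-1}$, some $j<n$ has $|z_j|\leq1$. This forces $R:=|c|^{1/d}>1$ and $|z_i|=R$ for $i<j$. It also gives $|z_{j+1}|=R^d$, and $|z_{i+1}|=|z_i|^d$ for $i>j$. Now
\[
\frac{J_2}{J_1}=(d-1)\sum_{i<n}r_i,\qquad r_i=\frac{(\phi^i)'(x)}{z_i},\qquad\frac{r_{i+1}}{r_i}=\frac{d\,z_i^d}{z_{i+1}} .
\]
The term $r_j$ strictly dominates the others, and $|r_j|\geq1$. As $|J_0|=|z_n|>1$, we obtain $|J_0J_2|>1$, a contradiction.

\emph{Step 5: the slope is identically $0$ on $Z'$.} The case of slope $\infty$ is symmetric. Now $x_0=y_0=0$ and $\psi^n(y)=y$ on $Z'$. As above, this gives $\psi(y)=y$, and we translate $y$ to $0$. Let $Q$ be the variety of triples $(\phi,x,\psi)$ with $\psi(0)=0$. We obtain a subvariety $Z''\subset Q$ of codimension at most one, containing $(\phi_0,0,\phi_0)$.

Put $b=\psi'(0)$, and let $w(\phi,x,b)$ be the Wronskian of the three functions
\[ \sum_{j=0}^{n-1}b^{n-1-j}(\phi^j(x))^i\qquad(i=0,1,2). \]
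As a polynomial in $b$, it has leading coefficient $2$. For $\phi=2X$ it specializes to $2\prod_{i=0}^2(b^n-2^{in})/(b-2^i)$, which has simple roots. Hence $w$ is nonzero and squarefree. By \eqref{eq:var} and \eqref{eq:rank}, it vanishes on $Z''$. So $Z''$ is defined by an irreducible factor $w_1$ of $w$.

We claim that $\partial_xw$ also vanishes on $Z''$. Enlarge $Q$ to the family $Q\times\af^3$ of maps $(\phi(x),\psi(y)+q(x))$ with $\deg q\leq2$, keeping the same flags. Near a point of $Z''$ with $\partial_xw\neq0$, the equations $a_0=a_1=a_3=0$ cut out exactly $Q\times\{0\}$, by \eqref{eq:var}. The preimage of $Z$ has codimension at most three, so it would contain $Q\times\{0\}$. Then \eqref{eq:rank} would give $w=0$ identically. This proves the claim.

Since $w$ is squarefree, $w_1$ divides $\partial_xw_1$, so it does not involve $x$. Thus $w(\phi_0,x,0)=0$ for all $x$. But this is the Wronskian of $1,x^{D/d},x^{2D/d}$, which is nonzero. This contradiction completes the proof.
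\end{proof}

\begin{corollary}\label{cor:iter}
For $N=2$ and $d,n\geq2$, a general iterate has orbit degree $\Delta_{2,d^n}$, and iteration induces a rational map $Y_{2,d}\dashrightarrow Y_{2,d^n}$.
\end{corollary}
\begin{proof}
The degree is given by Proposition~\ref{prop:iterplane} and Theorem~\ref{thm:plane}. By Theorem~\ref{thm:criterion} and \eqref{eq:limit}, the map to $Y_{2,d^n}$ is regular at a general $f^n$, with value $\orb{f^n}$. The resulting $G$-invariant rational map on $\End_d$ descends to $Y_{2,d}$, because the general fibers of $\End_d\dashrightarrow Y_{2,d}$ are orbits.
\end{proof}

\subsection{Failure in High Dimensions}
\begin{proposition}\label{prop:high}
Let $F=f_2\circ f_1$, where $f_1,f_2$ are endomorphisms of $\PP^N$ of degrees at least two. Then $\dim\RR(F)\geq\dim G$ if $N\geq21$, and $\dim\RR(F)>\dim G$ if $N\geq30$.
\end{proposition}
Together with Theorem~\ref{thm:criterion}, this proves Theorem~\ref{thm:iter}(2).
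\begin{proof}
Put $j=3$ for the first assertion and $j=4$ for the second, so that $N\geq6+j(j+2)$. Consider the pairs of matrices $(M,M')$ of sizes $(N+1)\times(N+2)$ and $(N+1)\times(N+1)$ for which there are subspaces $K\subset U\subset V$ with
\[
\dim K=j,\qquad\operatorname{codim}U=2,\qquad\operatorname{Im}M\subset U,\qquad M'K=0 .
\]
They form an irreducible closed cone of codimension $6+j(j+2)$. Indeed, the rank condition on $M$ has codimension $6$ and generically determines $U$, and the condition on $M'|_U$ has codimension $j(j+2)$.

Write $Jf$ for the Jacobian matrix of a homogeneous lift of $f$. The polynomial map
\[ p\longmapsto\bigl((Jf_2(f_1(p))\mid p),\ Jf_1(p)\bigr) \]
on $V$ sends $0$ to $0$. So the preimage of the cone has positive dimension and contains some $p\neq0$. Fix corresponding subspaces $K$ and $U$. We have $p\in U$, and $p\notin K$ by Euler's identity.

For $\ell\in U^\perp$, the form $\ell\circ f_2$ is singular at $f_1(p)$. Hence $\ell\circ F$ is singular at $p$, and the radical of its Hessian contains $K$ and $p$. We obtain a pencil of quadratic forms on $U/(K+kp)$, a space of dimension $N-2-j$. Two quadratic forms in $2i+1$ variables have a common isotropic subspace of dimension $i$. This is because the isotropic locus of one form has class $2^i\sigma_{i,i-1,\ldots,1}$ in the Grassmannian, and this Schubert class is self-dual. Therefore the pencil has a common isotropic subspace in $U/kp$ of dimension
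\[ a=j+\lfloor(N-3-j)/2\rfloor=\lfloor(N-3+j)/2\rfloor . \]

Choose a grading $V=V_0\oplus V_1\oplus V_2\oplus V_5$, with weights $0,1,2,5$ and dimensions $1,a,b,2$, where $b=N-2-a\leq a$. We require that $V_0=kp$, that $V_1$ lifts this isotropic subspace, and that $V_0\oplus V_1\oplus V_2=U$. Take $e=2$ in Lemma~\ref{lem:weights}. Then $W_-$ consists of the $V_5$-valued forms of weighted degree at most two, so $F\in W_0\oplus W_+$. We have
\[
\dim W_-=2(N-1)+a(a+1),\qquad r=3N-4+ab,
\]
and hence $\dim W_--r=a(2a+3-N)-(N-2)$. This is at least $1$ for $j=3$, where $2a\geq N-1$. It is at least $2$ for $j=4$, where $2a\geq N$.

It remains to check the two assumptions of Lemma~\ref{lem:weights}(2). Let $D=\deg F\geq4$. With variables $x\in V_1$ and $x'\in V_2$, a general element of $W_0$ is
\[ H_0=X_0^Dv+X_0^{D-2}B(x,x')+X_0^{D-3}C(x), \]
where $v\in V_2$, and $B$ and $C$ are $V_5$-valued bilinear and cubic forms. The induced map $V_2\to V_1^*\otimes V_5$ is injective.

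The identity component of the stabilizer of $H_0$ fixes each singular member of the pencil of cubics $C$. There are more than two of them, so it fixes all members. A smooth cubic has finitely many projective automorphisms, so this group acts by scalars on $V_1$. It then acts by scalars on $V_5$, and on $V_2$ by injectivity. The three terms of $H_0$ impose three independent relations on the four scalars. The stabilizer is thus one-dimensional.

Finally, let $H\in H_0+W_-$. Looking in turn at $v$, $C$ and $B$, we see that $\partial_zH=0$ if and only if $z\in V_5$. Next, $H\equiv X_0^Dv$ modulo $V_5$ determines the hyperplane $X_0=0$. The restriction of $H/X_0^{D-3}$ to this hyperplane is $C$, which is constant exactly along $V_2\oplus V_5$. So $H$ determines the weight filtration.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The case $N=1$}
We derive \eqref{eq:gotou} from Proposition~\ref{prop:loc}. Write $F=(F_0,F_1)$ in a coordinate $z$ centered at $P$. Put $a=\ord_P(F_1-zF_0)$ and $c=c_P=\min(a,\ord_PF_0+1)$. For $a\geq1$, Taylor expansion in \eqref{eq:ideal} gives $I_F=(z^a,\,t(z,t)^{c-1})$ near $P$. In Lemma~\ref{lem:local}, a triangle whose vertices have $t$-exponents adding up to $i$ contributes $3d+3-2i$ times its volume.

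If $a<\infty$, the triangles $(1,z^a,t)$, $(t,z^a,tz^{c-1})$ and $(t,tz^{c-1},t^c)$ contribute
\begin{multline*}
a(3d+1)+(c-1)(3d-1)+(c-1)^2(3d-1-2c)\\
=a(3d+1)+c(c-1)(3d+1-2c).
\end{multline*}
Subtracting these terms from $(d+1)^3$ and using $\sum_Pa=d+1$ gives \eqref{eq:gotou}. If the main component is the identity, we compare $I_F$ with $(t)$, which contributes $(d-1)^3$. Only the third triangle occurs, and $\sum_P(c_P-1)=d-1$ gives the same formula.

\subsection{Plane maps of small degree}
We have $\Delta_{2,2}=1344$, $\Delta_{2,3}=46488$ and $\Delta_{2,4}=446904$. A quadratic endomorphism of $\PP^2$ has orbit degree $1344$ if and only if it has no invariant line. For $d=3$, an ordinary flag with $c_z=4$ and multiplicity one lowers the degree by $\beta_3(3)=456$.

\subsection{The Jouanolou map}
Let $F=[Y^d:Z^d:X^d]$ with $d\geq4$. The Vandermonde argument in the proof of Proposition~\ref{prop:iterplane}, together with inspection of the lines through the vertices, shows that $C_3$ has three points. They are the cyclic permutations of the flag $([0:0:1]\in\{X=0\})$, and they have $m_z=d$ and $\varepsilon_z=0$.

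On a nearby line $x=b_0+b_1y$, we have $a_0=y^d-b_0x^d-b_1$ and $a_j=\binom dj(y^{d-j}-b_0b_1^jx^{d-j})$ for $j\geq1$. On $C_2$, this gives $b_1=-b_0^2x^{d-1}$. Hence $x$, $b_1$ and $y^{d-1}$ are unit multiples of $b_0$, $b_0^{d+1}$ and $b_0^{2d+1}$. The flag is therefore ordinary, with $\varpi=y$ and $e_z=2d+1$. Theorem~\ref{thm:plane} gives
\begin{align*}
\deg\orb F&=\Delta_{2,d}-3(2d+1)(d-2)(d-3)\alpha_d(d)\\
&=(d^2+d+1)(d^6+15d^5+36d^4-155d^3-34d^2+329d-210).
\end{align*}
The factor $d^2+d+1$ is the order of the group of diagonal automorphisms of $F$. This order must divide the degree of the orbit cycle, so the factorization is a check on the computation.

\end{document}
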